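\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\gen}{\mathsf L}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

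\begin{document}
\title{Recurrence, explosion and localisation of random walks with an arbitrary symmetric interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finitely many random walks on the non-negative integers, with log-linear birth rates given by an arbitrary symmetric matrix and an arbitrary external field. In every case we decide whether the system is positive recurrent, null recurrent or transient, and whether it can explode. This extends the classification of Janson, Shcherbakov and Volkov for interactions along a graph, and proves their conjecture on explosion. For generic matrices we also determine which components explode, and in what proportions.
\end{abstract}

\noindent{\bf Keywords:} Markov chain, recurrence, explosion, electric network, copositive matrix, localisation.

\noindent{\bf Subject classification:} 60K35, 60J27

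\section{Introduction}

Let $M=(m_{ij})$ be a real symmetric $n\times n$ matrix, let $b\in\R^n$, and put $U(x):=Mx+b$. Let $\xi(t)$ be the continuous-time Markov chain (CTMC) on $\Z_+^n$ whose non-zero rates are
\begin{equation}\label{q}
q_{\xi,\xi+\be_i}=e^{U_i(\xi)},\qquad\qquad q_{\xi,\xi-\be_i}=1\quad\text{if }\xi_i>0,
\end{equation}
where $\be_1,\dots,\be_n$ are the unit vectors. We call these jumps \emph{births} and \emph{deaths} at $i$. The embedded discrete-time chain (DTMC) is denoted by $\zeta_k$, $k\ge0$. Both chains are irreducible.

The case studied so far is the \emph{graph model}
\[
M=\alpha E+\beta A,\qquad b=0,
\]
where $E$ is the unit matrix and $A$ is the adjacency matrix of a finite graph $G$. It was introduced by Shcherbakov and Volkov \cite{SV}. Janson, Shcherbakov and Volkov \cite[Theorem 2.3]{JSV} classified it as positive recurrent, null recurrent or transient in terms of $\alpha$, $\beta$, the largest eigenvalue $\lambda_1$ of $A$, and the independence number $\kappa$ of $G$. Their classification of explosions \cite[Theorem 6.1]{JSV} omits the range
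\begin{equation}\label{gap}
\alpha<0,\qquad \alpha+\beta\min_i\nu_i\le0<\alpha+\beta\lambda_1,
\end{equation}
where $\nu_i$ are the degrees. They conjectured that the chain is explosive there; the problem appears again in the survey \cite[Section 4.5]{Sh}. General interaction matrices occur in \cite{SY}, which concerns scaling limits of truncated chains.

The aim of this paper is to classify the chain \eqref{q} for all $M$ and $b$, with no condition on the signs or sizes of the entries. Eigenvalues are then no longer adequate. Their role is taken over by the sign of the form $\ip{Mx,x}$ on the orthant, and the independence number is replaced by the dimension of a set of zeros of this form (Theorem~\ref{Tmain}). The chain can explode exactly when the form takes a positive value on the orthant, and it must explode when the form has no local maximum there (Theorem~\ref{Texpl}). The conjecture of \cite{JSV} follows.

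We also take up the question, raised in \cite[Section 6]{JSV}, of how the chain escapes to infinity. For the graph model, answers are known when $\alpha>\max(0,\beta)$, for stars and for complete graphs \cite{SV}, and when $0<\alpha\le\beta$, where the growth settles on a maximal clique (Menshikov and Shcherbakov \cite{MS}; see also \cite{CMSV}). Theorem~\ref{Tdir} gives the answer for almost every $M$, and for the graph model on any graph, apart from finitely many values of $\alpha/\beta$.

Recurrence is treated by electric networks, as in \cite{JSV}. The additional ingredient is an error bound of a kind familiar in quadratic programming. Explosions are treated by martingale arguments; the quadratic form was already used as a Lyapunov function in \cite{SV,JSV}. In Section~\ref{Snonrev} we drop reversibility for cooperative interactions. That section also contains a short independent proof of the conjecture.

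\section{The main results}

Write $S(x):=\sum_ix_i$ and
\begin{equation}\label{W}
Q(x):=\tfrac12\ip{Mx,x},\qquad \ell(x):=\sum_{i=1}^n\bigl(b_i-\tfrac12m_{ii}\bigr)x_i,\qquad W:=Q+\ell.
\end{equation}

\begin{dfn}
Suppose that $Q\le0$ on $\R_+^n$, i.e., that $-M$ is \emph{copositive}. Let
\[
Z:=\{z\in\R_+^n:Q(z)=0\},\qquad Z_0:=\{z\in Z:\ell(z)=0\}.
\]
Both sets are finite unions of polyhedral cones (Lemma~\ref{Lgeo}). We let $d$ be the largest dimension of a cone in $Z_0$.
\end{dfn}

\begin{theorem}\label{Tmain}
Let $M$ be any real symmetric matrix and let $b\in\R^n$.
\begin{enumerate}
\item If $Q\le0$ on $\R_+^n$, $\ell\le0$ on $Z$ and $d=0$, then $\xi(t)$ is positive recurrent.
\item If $Q\le0$ on $\R_+^n$, $\ell\le0$ on $Z$ and $d\in\{1,2\}$, then $\xi(t)$ is null recurrent.
\item The chain is transient in the remaining cases, namely when
\begin{enumerate}
\item $Q(x)>0$ for some $x\in\R_+^n$;
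\item $Q\le0$ on $\R_+^n$ and $\ell(z)>0$ for some $z\in Z$;
\item $Q\le0$ on $\R_+^n$, $\ell\le0$ on $Z$ and $d\ge3$.
\end{enumerate}
\end{enumerate}
The same classification holds for the DTMC $\zeta_k$.
\end{theorem}

Let $\cM$ be the set of points of local maximum, not necessarily strict, of the restriction of $Q$ to $\R_+^n$. By homogeneity, $0\in\cM$ if and only if $Q\le0$ on $\R_+^n$.

\begin{theorem}\label{Texpl}
Let $M$ be any real symmetric matrix and let $b\in\R^n$.
\begin{enumerate}
\item $\xi(t)$ explodes with positive probability if and only if $Q(x)>0$ for some $x\in\R_+^n$.
\item Almost surely, either $\xi(t)$ explodes or $\liminf_k\dist(\zeta_k,\cM)<\infty$. In particular, if $\cM=\emptyset$, then $\xi(t)$ explodes a.s.
\item If $\cM\ne\emptyset$, then for every large $T$ there is a field $b'$ such that the chain with parameters $(M/T,b')$ has positive probability of not exploding.
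\end{enumerate}
\end{theorem}

Thus $\cM=\emptyset$ is necessary and sufficient for explosion to be certain for all fields and all positive multiples of $M$.

\begin{corollary}\label{Cgraph}
The graph model explodes a.s.\ if $\alpha>0$ or $\alpha+\beta\lambda_1>0$, and is non-explosive otherwise. In particular, it explodes a.s.\ in the range \eqref{gap}.
\end{corollary}

To describe the explosion, let $\Sigma:=\{x\in\R_+^n:S(x)=1\}$ and $H_I:=\{y\in\R^n:\supp y\subseteq I,\ S(y)=0\}$.

\begin{dfn}
A point $p\in\Sigma$, with support $I$, is an \emph{equilibrium} if $Q(p)>0$ and $(Mp)_i\le2Q(p)$ for all $i$. (Equality then holds for $i\in I$.) It is \emph{regular} if the inequality is strict for $i\notin I$ and the form $Q$ is non-degenerate on $H_I$. It is \emph{stable} if, in addition, $Q$ is negative definite on $H_I$. The matrix $M$ is \emph{generic} if all its equilibria are regular.
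\end{dfn}

Two equilibria with support $I$ differ by an element of the radical of $Q$ on $H_I$. Hence a generic matrix has finitely many equilibria.

\begin{theorem}\label{Tdir}
Let $M$ be generic and let $b\in\R^n$. Almost surely on the event of explosion, there is a stable equilibrium $p$ such that
\begin{equation}\label{dir}
\zeta_k=kp+O\bigl(\sqrt{\log k}\bigr),
\end{equation}
and all but finitely many jumps are births in $\supp p$. Every stable equilibrium occurs in this way with positive probability.
\end{theorem}

\begin{rem}
An equilibrium satisfies $M_{II}p_I=2Q(p)\mathbf1$, where $\mathbf 1=(1,\dots,1)^{\mathsf T}$. It follows that $M$ is generic if $\det M_{II}\ne0$ and $M_{jI}M_{II}^{-1}\mathbf1\ne1$ whenever $I\neq\emptyset$ and $j\notin I$. These conditions hold for almost every symmetric $M$. In the graph model they say that certain rational functions of $\alpha/\beta$ do not vanish, and they hold when $|\alpha/\beta|$ is large. So for each $G$ they exclude only finitely many values of $\alpha/\beta$.
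\end{rem}

\begin{example}
Consider the graph model. If $\alpha>0$ or $\alpha+\beta\lambda_1>0$, we are in case (iii)(a) of Theorem~\ref{Tmain}. If $\alpha<0$, then $\ell=|\alpha|S/2$; here $Z=\{0\}$ when $\alpha+\beta\lambda_1<0$, while $Z$ contains a Perron vector of $A$ when $\alpha+\beta\lambda_1=0$. If $\alpha=0$ and $\beta<0$, then $\ell=0$ and $Z$ consists of the vectors supported on independent sets, so $d=\kappa$. If $M=0$, then $d=n$. This recovers \cite[Theorem 2.3]{JSV}; for $\beta=-\infty$ see Remark~\ref{Rhard}.

Now let $G$ be connected, let $\alpha<0=\alpha+\beta\lambda_1$, and add a constant field $b_i=b_0$. Then $Z$ is a ray, and the chain is positive recurrent, null recurrent or transient according as $b_0<\alpha/2$, $b_0=\alpha/2$ or $b_0>\alpha/2$.
\end{example}

\begin{example}
Let $M=A-\gamma\mathbf1\mathbf1^{\mathsf T}$ and $b=0$, so that neighbours cooperate under a global inhibition. Let $r\ge2$ be the clique number of $G$. By the Motzkin--Straus theorem \cite{MoS}, $\max_\Sigma\ip{Ax,x}=1-1/r$. Hence the chain is positive recurrent if $\gamma>1-1/r$, transient and non-explosive if $\gamma=1-1/r$, and explodes with positive probability if $\gamma<1-1/r$. Deciding recurrence is therefore at least as hard as computing a clique number.
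\end{example}

\begin{example}
Consider the graph model on the cycle $\mathsf C_n$, with $\beta>0$ and $\alpha=-2\beta\cos\varphi$, where $0<\varphi<\pi/2$ and $n>2\pi/\varphi$. Assume that $M$ is generic. If $p$ is stable with support $I$, then $M_{II}$ has one positive eigenvalue and the others are negative. This forces $I$ to be an arc $\{1,\dots,m\}$ with $\pi<(m+1)\varphi<2\pi$. Solving $M_{II}p_I=2Q(p)\mathbf1$ gives
\[
p_j\propto\cos\bigl((j-\tfrac{m+1}2)\varphi\bigr)-\cos\bigl(\tfrac{m+1}2\varphi\bigr),
\]
and the strict inequality at the two neighbours of the arc becomes $(m+2)\varphi>2\pi$. So a.s.\ exactly $\lceil2\pi/\varphi\rceil-2$ consecutive components explode, however long the cycle is. In particular, the chain need not follow the Perron vector, as the heuristic in \cite[Remark 6.2]{JSV} suggests.
\end{example}

\begin{rem}
Two finer questions are left open. When $Q$ has both a positive value and a local maximum on $\R_+^n$, we do not decide for each individual $b$ whether explosion is certain (see Example~\ref{Emixed}). For non-generic $M$ we prove only that the limit points of $\zeta_k/k$ on explosion are equilibria (Lemma~\ref{Leq}).
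\end{rem}

\section{Preliminaries}

We write $c,C$ for positive constants that may change from line to line. In almost sure asymptotic statements, constants may be random. We let $\R_+^J$ be the set of $x\in\R_+^n$ with $\supp x\subseteq J$, and put $\bar m:=\max_i|m_{ii}|$.

\subsection{Reversibility and the electric network}

By \eqref{W} and the symmetry of $M$,
\begin{equation}\label{dW}
W(\xi+\be_i)-W(\xi)=U_i(\xi),\qquad W(\xi-\be_i)-W(\xi)=-U_i(\xi)+m_{ii}.
\end{equation}
Hence $\xi(t)$ is reversible with invariant measure $e^W$, and $\zeta_k$ is the random walk on the network in which the edge $\{\xi-\be_i,\xi\}$ has conductance $e^{W(\xi)}$.

We use three standard facts \cite[Chapter 2]{LP}. A network is transient if and only if it carries a unit flow of finite energy from $0$ to infinity. In particular, it is transient if it contains an infinite simple path with summable resistances. It is recurrent if there are disjoint finite cutsets separating $0$ from infinity whose total conductances $C_L$ satisfy $\sum_L1/C_L=\infty$ (the Nash-Williams criterion).

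\subsection{The quadratic form on the orthant}

For $I\subseteq\{1,\dots,n\}$ define the polyhedral cone
\[
K_I:=\{z\in\R_+^I:\ (Mz)_i=0\text{ for }i\in I,\ (Mz)_j\le0\text{ for }j\notin I\},
\]
and let $\cK:=\bigcup_IK_I$. Clearly $Q=0$ on $\cK$, and
\begin{equation}\label{flat}
W(z+y)=\ell(z)+W(y)\qquad\text{if }z\in K_I,\ y\in\R^n,\ \supp y\subseteq I.
\end{equation}
For $z\in\cK$ put $J(z):=\{i:(Mz)_i=0\}$, so that $\supp z\subseteq J(z)$. For $x\in\R^n_+$ define the vector $r(x)$ by $r_i(x):=\min(x_i,-(Mx)_i)$.

Hoffman's theorem \cite{Hof} states that if a non-empty polyhedron is defined by a given finite system of linear equations and inequalities, then the distance to it from any point is at most a constant times the largest violation of a constraint at that point. Part (i) below is a homogeneous version of the error bound of Luo and Tseng \cite{LT}.

\begin{lemma}\label{Lgeo}
\begin{enumerate}
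\item $\dist(x,\cK)\le C\norm{r(x)}$ for all $x\in\R_+^n$.
\item $z\in\cM$ if and only if $z\in\cK$ and $Q\le0$ on $\R_+^{J(z)}$.
\item If $Q\le0$ on $\R_+^n$, then $Z=\cK$ and $Q(x)\le-c\dist(x,Z)^2$ for all $x\in\R_+^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I:=\{i:x_i>-(Mx)_i\}$. For $i\in I$ we have $(Mx)_i=-r_i(x)$. For $j\notin I$ we have $x_j=r_j(x)$ and $(Mx)_j\le0$. So $x$ violates each constraint of $K_I$ by at most $\norm{r(x)}$, and Hoffman's theorem applies.

(ii) If $z\in\cM$, the first-order conditions give $z\in\cK$. Moreover, $Q(z+ty)=t^2Q(y)$ for $y\in\R_+^{J(z)}$, so $Q(y)\le0$. Conversely, let $z$ satisfy the two conditions and let $x\in\R_+^n$ be close to $z$. Write $x=x'+x''$, with $x'$ supported in $J(z)$ and $x''$ outside it. Then $x'+x''/2$ is close to $z$, so $(M(x'+x''/2))_j<0$ for $j\notin J(z)$. Hence
\[
Q(x)=Q(x')+\ip{M(x'+x''/2),x''}\le0=Q(z).
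\]

(iii) Write $r=r(x)$. For $0<\varepsilon\le1$ we have $x-\varepsilon r\in\R_+^n$. Also $-(Mx)_ir_i\ge r_i^2$ for every $i$. Therefore
\[
0\ge Q(x-\varepsilon r)\ge Q(x)+\varepsilon\norm r^2-\tfrac12\varepsilon^2\norm M\norm r^2.
\]
Taking $\varepsilon$ small and using (i), we get $Q(x)\le-c\dist(x,\cK)^2$. Since $\cK$ is closed and $\cK\subseteq Z$, this also gives $Z=\cK$.
\end{proof}

\subsection{Forbidding jumps}

Suppose that at each state some jumps are declared forbidden, and let $\varepsilon(\xi)<1$ be the probability that the DTMC makes a forbidden jump from $\xi$. Let $\zeta'$ be the chain that makes the other jumps with the renormalised probabilities. For a common initial state and any measurable set $F$ of paths,
\begin{equation}\label{forbid}
\P(\zeta\in F,\text{ no forbidden jump})=\E\Bigl[\mathbf1_{\{\zeta'\in F\}}\prod_{k\ge0}\bigl(1-\varepsilon(\zeta'_k)\bigr)\Bigr].
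\end{equation}
Indeed, the version with a finite time horizon holds path by path. Letting the horizon tend to infinity gives \eqref{forbid} for cylinder sets, and both sides are measures in $F$. In particular, the left side vanishes if $\P(\zeta'\in F)=0$. It is positive if $\P(\zeta'\in F)>0$ and $\sum_k\varepsilon(\zeta_k')<\infty$ a.s.

\section{Proof of Theorem \ref{Tmain}}

We begin with the transient cases. As in \cite[Lemma 4.2]{JSV}, for $x\in\Sigma$ we may interpolate the integer parts $\lfloor tx\rfloor$, $t\ge0$, to get a path of births $0=y_0,y_1,\dots$ with
\begin{equation}\label{path}
y_k=kx+O(1),\qquad\supp y_k\subseteq\supp x.
\end{equation}

\begin{lemma}\label{LT1}
In cases \textup{(iii)(a)} and \textup{(iii)(b)} the chain is transient.
\end{lemma}

\begin{proof}
In case (a) choose $x\in\Sigma$ with $Q(x)>0$; then $W(y_k)=k^2Q(x)+O(k)$. In case (b) choose $x\in Z\cap\Sigma$ with $\ell(x)>0$; then $W(y_k)=k\ell(x)+O(1)$ by Lemma~\ref{Lgeo}(iii) and \eqref{flat}. In both cases the resistances $e^{-W(y_k)}$ along the path are summable.
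\end{proof}

\begin{lemma}\label{LT2}
In case \textup{(iii)(c)} the chain is transient.
\end{lemma}

\begin{proof}
Some cone $K_I\cap\{\ell=0\}$ contains linearly independent vectors $z_1,z_2,z_3$. For $a\in\Z_+^3$ put $z(a):=\sum_ja_jz_j$ and $\phi(a):=\lfloor z(a)\rfloor$. To each edge $\{a,a+\be_j\}$ of $\Z_+^3$ assign a path of births, possibly of length zero, from $\phi(a)$ to $\phi(a+\be_j)$. These paths have bounded length. Their vertices are supported in $I$ and lie within a bounded distance of $z(a)$, so by \eqref{flat} their edges have conductances bounded below. By linear independence, $\phi$ is finite-to-one and each edge of $\Z_+^n$ lies on a bounded number of the paths.

The network $\Z_+^3$ with unit conductances is transient \cite[Example 3.2]{JSV}, so it carries a unit flow of finite energy from $0$. Route the flow through each edge along the assigned path. This gives a unit flow from $0$ in our network, and its energy is finite by the Cauchy--Schwarz inequality.
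\end{proof}

The recurrent cases rest on a volume estimate.

\begin{lemma}\label{Lvol}
If $Q\le0$ on $\R_+^n$ and $\ell\le0$ on $Z$, then
\begin{equation}\label{vol}
\sum_{\xi\in\Z_+^n:\,S(\xi)\le L}e^{W(\xi)}\le CL^d,\qquad L\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\R_+^n$, let $z\in K_I$ be a nearest point of $Z$ to $x$, and put $\delta:=\norm{x-z}$. Hoffman's theorem for $K_I\cap\{\ell=0\}$ gives $\dist(z,Z_0)\le C|\ell(z)|$. Since $\ell(z)\le0$, Lemma~\ref{Lgeo}(iii) yields
\[
W(x)\le-c\delta^2+C\delta-|\ell(z)|\le C'-\delta-|\ell(z)|\le C'-c'\dist(x,Z_0).
\]
The set $Z_0$ lies in finitely many subspaces of dimension at most $d$. In each of them the ball of radius $L$ is covered by $O(L^d)$ unit balls. Hence, for $j\ge1$, there are $O(L^dj^n)$ lattice points with $S(\xi)\le L$ and $\dist(\xi,Z_0)\le j$. Summing $L^dj^ne^{-c'(j-1)}$ over $j$ gives \eqref{vol}.
\end{proof}

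\begin{lemma}\label{LR}
In cases \textup{(i)} and \textup{(ii)} the chain is recurrent. The total mass $\sum_\xi e^{W(\xi)}$ is finite in case \textup{(i)} and infinite in case \textup{(ii)}.
\end{lemma}

\begin{proof}
The edges between $\{S=L-1\}$ and $\{S=L\}$ have total conductance $C_L\le n\sum_{S(\xi)=L}e^{W(\xi)}$. Since $d\le2$, the Cauchy--Schwarz inequality and \eqref{vol} give
\[
\sum_{L=N+1}^{2N}\frac1{C_L}\ge N^2\Bigl(\sum_{L=N+1}^{2N}C_L\Bigr)^{-1}\ge c
\]
for every $N$. Thus $\sum_L1/C_L=\infty$, and the chain is recurrent. If $d=0$, the mass is finite by \eqref{vol}. If $d\ge1$, take $x\in Z_0\cap\Sigma$ in \eqref{path}. Then $W(y_k)=O(1)$ by \eqref{flat}, so the mass is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Part (iii) follows from Lemmas~\ref{LT1} and~\ref{LT2}. A recurrent chain is positive recurrent exactly when its invariant measure has finite mass, so Lemma~\ref{LR} gives (i) and (ii). The invariant measure of the DTMC assigns to a state the sum of the adjacent conductances. Its mass lies between $\sum e^W-1$ and $2n\sum e^W$, so the DTMC has the same type.
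\end{proof}

\begin{rem}\label{Rhard}
One may allow hard-core entries $m_{ij}=m_{ji}=-\infty$, $i\ne j$, as in \cite{JSV}. The state space is then the union of the faces $\Z_+^I$ over the sets $I$ containing no such pair, and Theorem~\ref{Tmain} applies to each face. If some face is transient, so is the union. Otherwise, adding the bounds \eqref{vol} shows that the union is recurrent, and it is positive recurrent exactly when all the faces are.
\end{rem}

\section{Explosions}

Let $q_\xi$ be the total rate at $\xi$. Up to a null set, explosion is the event $\cE:=\{\sum_k1/q_{\zeta_k}<\infty\}$; see \cite[Section 2.3]{Nor}. Put
\[
u(\xi):=\max\bigl(0,U_1(\xi),\dots,U_n(\xi)\bigr),
\]
so that $e^{u(\xi)}\le q_\xi\le2ne^{u(\xi)}$ for $\xi\ne0$. Write $u_k:=u(\zeta_k)$ and $W_k:=W(\zeta_k)$, and let $(\cF_k)$ be the filtration of $\zeta$. Our almost sure statements are unaffected by a shift of time. By irreducibility it is therefore enough to prove them for $\zeta_0=0$, in which case $S(\zeta_k)\le k$.

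If $\xi=\eta+y$ with $\eta,y\in\Z_+^n$, then \eqref{W} gives
\[
\ip{U(\xi),y}=2\bigl(W(\xi)-W(\eta)\bigr)-\ip{U(\eta),y}+\sum_im_{ii}y_i.
\]
Hence, for $y\ne0$,
\begin{equation}\label{euler}
u(\xi)\ge2\,\frac{W(\xi)-W(\eta)}{S(y)}-u(\eta)-\bar m.
\end{equation}
In particular, taking $\eta=0$,
\begin{equation}\label{euler0}
u_k\ge2W_k/k-C_0,\qquad C_0:=u(0)+\bar m.
\end{equation}
(This is trivial when $W_k\le0$.) The next lemma says that, on average, a step increases $W$ by at least $u$ minus a constant.

\begin{lemma}\label{LX}
Let $X_k:=\bigl(u_k-(W_{k+1}-W_k)\bigr)^+$. There is a non-random constant $C_1$ such that a.s.\ $\sum_{j<k}X_j\le C_1k$ for all large $k$.
\end{lemma}

\begin{proof}
Suppose $\zeta_k\ne0$. By \eqref{dW}, a birth at $i$ gives $X_k=u_k-U_i(\zeta_k)$, and it has probability at most $e^{-X_k}$. A death gives $X_k\le2u_k+\bar m$, and it has probability at most $e^{-u_k}$. If $\zeta_k=0$, then $X_k$ is bounded. Thus $\E(e^{X_k/2}\mid\cF_k)\le C$ in all cases, and
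\[
\P\Bigl(\sum_{j<k}X_j>C_1k\Bigr)\le C^ke^{-C_1k/2}.
\]
This is summable if $C_1$ is large.
\end{proof}

\begin{lemma}\label{Lequiv}
Almost surely, the following are equivalent:
\begin{enumerate}
\item $\cE$ occurs;
\item $u_k\to\infty$;
\item $\liminf u_k/k>0$ and $\liminf W_k/k^2>0$;
\item $W_k/k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (iii) implies (i) and (iv), and (i) implies (ii). By \eqref{euler0}, (iv) implies (ii). Assume (ii), and put $A_k:=\sum_{j<k}u_j$. For large $k$, Lemma~\ref{LX} gives $W_k\ge A_k-C_1k$. Hence $u_k\ge2A_k/k-C_2$ by \eqref{euler0}, where $C_2:=C_0+2C_1$. The sequence $B_k:=A_k-C_2k$ is eventually positive, by (ii), and satisfies
\[
B_{k+1}-B_k=u_k-C_2\ge2B_k/k.
\]
So $B_k/(k(k+1))$ is eventually positive and non-decreasing. Thus $A_k\ge ck^2$ for large $k$, and (iii) follows.
\end{proof}

We next show that a chain that does not explode keeps returning close to $\cK$.

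\begin{lemma}\label{Lr}
Almost surely on the event $\{\norm{r(\zeta_k)}\to\infty\}$, the chain explodes.
\end{lemma}

\begin{proof}
Fix an integer $B\ge1$, put $B':=B(e^B+1)$, and let $Y_k:=\min\bigl((W_{k+1}-W_k)^+,B'\bigr)$. We claim that $\E(Y_k\mid\cF_k)\ge B/(2n)$ whenever $\norm{r(\zeta_k)}$ is large enough.

If $u_k\ge B$, then a birth of maximal rate has probability at least $1/(2n)$ and increases $W$ by at least $B$. If $u_k<B$, then all $r_i(\zeta_k)$ are bounded below in terms of $B$, so some $r_i(\zeta_k)$ is large and positive. The $i$th component is then non-zero, and by \eqref{dW} a death at $i$ increases $W$ by at least $B'$. This death has probability at least $1/(n(e^B+1))$. The claim follows.

Since $u_k\ge0$, we have $W_{k+1}-W_k\ge Y_k-X_k$. The strong law for martingales with bounded increments and Lemma~\ref{LX} now give $\liminf W_k/k\ge B/(2n)-C_1$ a.s.\ on the event in question. Since $B$ is arbitrary, Lemma~\ref{Lequiv} applies.
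\end{proof}

\begin{lemma}\label{Llaunch}
Let $B\ge0$, and suppose that $Q$ takes a positive value on $\R_+^J$. There is $\delta>0$ such that $\P(\cE\mid\zeta_0=\eta)\ge\delta$ for every state $\eta$ with $u(\eta)\le B$ and $U_i(\eta)\ge-B$ for all $i\in J$.
\end{lemma}

\begin{proof}
Choose an integer vector $y\in\R_+^J$ with $Q(y)>0$. For states $\xi\ge\eta$, $\xi\ne\eta$, write
\[
s:=S(\xi-\eta),\qquad h:=\bigl(W(\xi)-W(\eta)\bigr)/s.
\]
At $\xi=\eta+Ny$ we have $s=NS(y)$ and $h\ge NQ(y)/S(y)-B-\bar m$. Fix $N$, independent of $\eta$, so large that at this state
\begin{equation}\label{good}
h\ge\sqrt{s+1}\ge4(B+\bar m),
\end{equation}
and also $\sum_{j\ge N}2ne^{-\sqrt j/4}\le\frac12$. Along a fixed sequence of births leading from $\eta$ to $\eta+Ny$, the rates used are bounded below and the total rates are bounded above, uniformly in $\eta$. So the chain follows this sequence with probability at least some $\delta'>0$ independent of $\eta$.

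At any state satisfying \eqref{good}, inequality \eqref{euler} gives $u(\xi)\ge7h/4$. Call a jump \emph{good} if it is a birth at some $i$ with $U_i(\xi)\ge3h/2$. The next jump fails to be good with probability at most $2ne^{-h/4}\le2ne^{-\sqrt s/4}$. A good jump replaces $s$ by $s+1$, and $h$ by at least
\[
h\,\frac{s+3/2}{s+1}\ge h\sqrt{\frac{s+2}{s+1}},
\]
so it preserves \eqref{good}. Hence, with probability at least $\delta'/2$, the chain reaches $\eta+Ny$ and makes only good jumps afterwards. Then $u_k\to\infty$, and Lemma~\ref{Lequiv} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Texpl}]
(i) If $Q\le0$ on $\R_+^n$, then $W_k\le Ck$, and Lemma~\ref{Lequiv} excludes explosion. Otherwise apply Lemma~\ref{Llaunch} with $\eta=0$ and $J=\{1,\dots,n\}$.

(ii) We use L\'evy's zero--one law, as in \cite{SV}. It shows that $\P(\cE\mid\cF_k)\to0$ a.s.\ on $\cE^c$. By Lemmas~\ref{Lr} and~\ref{Lgeo}(i), a.s.\ on $\cE^c$ there are infinitely many times $k$, and points $z_k\in\cK$, with $\norm{\zeta_k-z_k}$ bounded. At these times $U(\zeta_k)-Mz_k$ is bounded. So for some random $B$ we have $u_k\le B$, and $U_i(\zeta_k)\ge-B$ for $i\in J(z_k)$. If $z_k\notin\cM$, then $Q$ takes a positive value on $\R_+^{J(z_k)}$ by Lemma~\ref{Lgeo}(ii). Lemma~\ref{Llaunch} then gives $\P(\cE\mid\cF_k)\ge\delta(B)>0$, since there are finitely many sets $J$. This can happen only finitely often. Hence $z_k\in\cM$ for infinitely many of these times.

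(iii) If $0\in\cM$, use (i). Otherwise take $z\in\cM\cap\Sigma$ and $J:=J(z)$; then $Q\le0$ on $\R_+^J$. Let $T\ge1$ and $b_i':=\log(1+Tz_i)$. In the chain with parameters $(M/T,b')$ forbid the births outside $J$, and let $\zeta'$ be the resulting DTMC, started at $0$. Below, $Q$ still refers to $M$, and the constants $C$ do not depend on $T$.

At a state $\xi\in\R_+^J$ put $a_i:=(M\xi)_i/T$. Then $\sum_iz_ia_i=\ip{Mz,\xi}/T=0$. By Jensen's inequality, the total birth rate $\Lambda:=\sum_{i\in J}(1+Tz_i)e^{a_i}$ is at least $T$. Define probability vectors supported in $J$ by
\[
P_i:=\frac{(1+Tz_i)e^{a_i}}\Lambda,\qquad\pi_i:=\frac{1+Tz_i}{T+|J|}.
\]
A birth at $i$ has probability at most $P_i$, changes $Q/T$ by $a_i+O(1/T)$, and satisfies $P_ie^{-a_i/2}\le(1+n/T)\sqrt{P_i\pi_i}$. A death at $i$ has probability at most $1/\Lambda$ and changes $Q/T$ by $-a_i+O(1/T)$, where $e^{a_i}\le\Lambda$. Moreover,
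\[
\sum_i\sqrt{P_i\pi_i}=1-\tfrac12\sum_i\bigl(\sqrt{P_i}-\sqrt{\pi_i}\bigr)^2\le1-\tfrac18\norm{P-\pi}^2.
\]
So the increment $\Delta Q$ in one step from $\xi$ satisfies
\[
\E\,e^{-\Delta Q/(2T)}\le1-\tfrac18\norm{P-\pi}^2+CT^{-1/2}.
\]
Writing $P^{(j)}$ for the vector $P$ at $\zeta_j'$, we conclude that
\[
\exp\Bigl(-\frac{Q(\zeta_k')}{2T}+\frac18\sum_{j<k}\norm{P^{(j)}-\pi}^2-CkT^{-1/2}\Bigr)
\]
is a positive supermartingale, and hence a.s.\ bounded. Since $Q(\zeta_k')\le0$, it follows that $\limsup k^{-1}\sum_{j<k}\norm{P^{(j)}-\pi}^2\le8CT^{-1/2}$.

The mean step of $\zeta'$ is $P+O(1/T)$, and $\pi=z+O(1/T)$. The martingale strong law and the Cauchy--Schwarz inequality therefore give $\limsup\norm{\zeta_k'/k-z}\le CT^{-1/4}$ a.s. Recall that $(Mz)_j<0$ for $j\notin J$. So if $T$ is large, the forbidden rates along $\zeta'$ decay exponentially in $k$, while the total rate is at least $1$. By \eqref{forbid}, with positive probability the original chain stays in $\R_+^J$ for ever. On this event $W_k\le O(k)$, and by Lemma~\ref{Lequiv} the chain does not explode.
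\end{proof}

\begin{proof}[Proof of Corollary \ref{Cgraph}]
Let $\omega:=\alpha+\beta\lambda_1$. If $\alpha\le0$ and $\omega\le0$, then either all entries of $M$ are non-positive or $M$ is negative semi-definite. So $Q\le0$ on $\R_+^n$, and there is no explosion.

In the other cases we show that $\cM=\emptyset$, using Lemma~\ref{Lgeo}(ii). Let $z\in\cK$. If $\alpha>0$, then $Q(\be_i)>0$ for every $i$, and $J(z)\ne\emptyset$; so $z\notin\cM$. If $\omega>0$, let $v\ne0$ be a non-negative vector with $Av=\lambda_1v$. Then
\[
0\ge\ip{Mz,v}=\omega\ip{z,v}\ge0.
\]
Hence $\supp v\subseteq J(z)$. Since $Q(v)>0$, again $z\notin\cM$.
\end{proof}

\begin{example}\label{Emixed}
Outside the graph model, explosion obeys no zero--one law. Let $n=2$, $m_{11}=0$, $m_{12}=-1$, $m_{22}=1$ and $b_1>0$. Explosion has positive probability, since $Q(\be_2)>0$. If births at $2$ are forbidden, the chain started at $0$ is a walk with constant rates and positive drift, along which the forbidden rates $e^{b_2-\xi_1}$ are summable. By \eqref{forbid}, non-explosion also has positive probability.
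\end{example}

\section{The direction of explosion}

The first lemma holds for every symmetric $M$. Its proof adapts the argument of Monderer and Shapley \cite{MSh} for fictitious play. Stable equilibria of a quadratic form on the simplex play a similar role for vertex-reinforced random walks \cite{BT}.

\begin{lemma}\label{Leq}
Almost surely on $\cE$, there are finitely many deaths, and every limit point of $\zeta_k/k$ is an equilibrium.
\end{lemma}

\begin{proof}
Given $\cF_k$, the probability of a death, or of a birth at some $i$ with $U_i(\zeta_k)<u_k-2\log k$, is at most $ne^{-u_k}+nk^{-2}$ when $\zeta_k\ne0$. This is summable on $\cE$ by Lemma~\ref{Lequiv}. By the conditional Borel--Cantelli lemma, only finitely many such jumps occur on $\cE$. In particular $s_k:=S(\zeta_k)=k+O(1)$.

Put $x_k:=\zeta_k/s_k$ and $g(x):=\max_i(Mx)_i-2Q(x)$. The function $g$ is non-negative and Lipschitz on $\Sigma$. A birth at $i$ gives $x_{k+1}-x_k=(\be_i-x_k)/(s_k+1)$. Hence, for large $k$,
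\[
Q(x_{k+1})-Q(x_k)\ge\frac{g(x_k)}{s_k+1}-O\Bigl(\frac{\log k}{k^2}\Bigr).
\]
As $Q$ is bounded on $\Sigma$, we get $\sum_kg(x_k)/k<\infty$. If $g(x_k)\ge\varepsilon$, then $g(x_j)\ge\varepsilon/2$ for $k\le j\le(1+c\varepsilon)k$, and this block contributes an amount bounded below to the sum. So $g(x_k)\to0$. Finally, $\liminf Q(x_k)>0$ by Lemma~\ref{Lequiv}.
\end{proof}

Given a non-empty set $I$, forbid all jumps except the births in $I$. We call the resulting DTMC $\eta_k$ the \emph{growth chain on $I$}.

\begin{lemma}\label{Lgrowth}
Let $p$ be a regular equilibrium with support $I$, and let $\eta_k$ be the growth chain on $I$, started at any state.
\begin{enumerate}
\item If $p$ is stable, then a.s.\ $\eta_k=kp+O(\sqrt{\log k})$.
\item If $p$ is not stable, then a.s.\ $\eta_k/k$ does not converge to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $|I|=1$ is trivial, so let $|I|\ge2$. By non-degeneracy there is $y_0\in H_I$ with $\ip{My_0,y}=\ip{U(\eta_0),y}$ for all $y\in H_I$. Put
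\[
y_k:=y_0+\eta_k-\eta_0-kp\in H_I,\qquad w_i(y):=\ip{My,\be_i-p}\quad(i\in I).
\]
Since $Mp$ is orthogonal to $H_I$, we have $w_i(y_k)=U_i(\eta_k)-\ip{U(\eta_k),p}$. Thus $y_k$ is a Markov chain. It jumps by $\be_i-p$ with probability proportional to $e^{w_i(y_k)}$, and this jump changes $Q(y_k)$ by $w_i(y_k)+O(1)$.

We have $\sum_ip_iw_i(y)=0$. The vectors $\be_i-p$ span $H_I$, so by non-degeneracy the $w_i(y)$ all vanish only if $y=0$. By compactness and homogeneity,
\begin{equation}\label{wmax}
\max_iw_i(y)\ge c\norm y,\qquad y\in H_I.
\end{equation}
Hence $f(y):=e^{-Q(y)/2}$ satisfies
\[
\frac{\E(f(y_{k+1})\mid y_k)}{f(y_k)}\le C\,\frac{\sum_ie^{w_i(y_k)/2}}{\sum_ie^{w_i(y_k)}}\le Cne^{-c\norm{y_k}/2}.
\]
So there is a closed ball $D\subset H_I$ such that
\begin{equation}\label{half}
\E(f(y_{k+1})\mid y_k)\le\tfrac12f(y_k)\qquad\text{when }y_k\notin D.
\end{equation}

(i) By \eqref{half}, $\E f(y_{k+1})\le\frac12\E f(y_k)+C$, so $\E f(y_k)$ is bounded. By Markov's inequality and the Borel--Cantelli lemma, $f(y_k)\le k^2$ eventually. As $Q$ is negative definite on $H_I$, this gives $\norm{y_k}^2=O(\log k)$.

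(ii) There is $y^*\in H_I$ with $Q(y^*)>0$. For large $C$ the vector $t:=y^*+Cp$ is non-negative, and $y^*=\sum_it_i(\be_i-p)$. Making $\lfloor Nt_i\rfloor$ jumps of each type $i$ displaces the chain by $Ny^*+O(1)$. Take $N$ large and fixed. Then from any point of $D$, with probability bounded below, the chain reaches in a fixed number of steps a point where $Q\ge\max_DQ+2$. From such a point it returns to $D$ with probability at most $e^{-1}$, by \eqref{half} and optional stopping. Hence $D$ is a.s.\ visited only finitely often.

For each $m$, the process $2^kf(y_k)$, $k\ge m$, stopped on hitting $D$, is a positive supermartingale. It follows that $2^kf(y_k)$ is a.s.\ bounded, and so $Q(y_k)\ge k$ for large $k$. By the Borel--Cantelli lemma, the index $i$ chosen at step $k$ eventually satisfies $w_i(y_k)\ge\max_jw_j(y_k)-2\log k$. Combining these facts with \eqref{wmax} and $Q(y)\le C\norm y^2$, we get
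\[
Q(y_{k+1})-Q(y_k)\ge c\sqrt{Q(y_k)}
\]
for large $k$. So $\sqrt{Q(y_k)}$ grows at least linearly, and $\liminf\norm{y_k}/k>0$. Since $\eta_k-kp=y_k+O(1)$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tdir}]
There are finitely many equilibria, and the increments of $\zeta_k/k$ tend to $0$. So by Lemma~\ref{Leq}, a.s.\ on $\cE$, the sequence $\zeta_k/k$ converges to an equilibrium $p$. Let $I$ be its support. By regularity, $U_j(\zeta_k)\le u_k-ck$ for $j\notin I$ and large $k$. By the conditional Borel--Cantelli lemma there are finitely many births outside $I$. Thus, after some time $m$, only births in $I$ occur.

There are countably many possible triples $(m,\zeta_m,p)$. For each of them apply \eqref{forbid} and Lemma~\ref{Lgrowth} to the chain after time $m$. This shows that, outside a null set, $p$ is stable and \eqref{dir} holds.

Conversely, let $p$ be stable with support $I$. Along the growth chain on $I$ we have $U(\eta_k)=kMp+o(k)$ a.s. Since $Q(p)>0$ and $(Mp)_j<2Q(p)$ for $j\notin I$, the probability $\varepsilon(\eta_k)$ of a forbidden jump decays exponentially. By \eqref{forbid}, with positive probability $\zeta$ makes only births in $I$ and satisfies \eqref{dir}. On this event $u_k\to\infty$, so the chain explodes.
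\end{proof}

\section{A non-reversible model}\label{Snonrev}

In this section $M$ need not be symmetric. We assume instead that $n\ge2$, $b=0$, $m_{ij}\ge0$ for $i\ne j$, and $M$ is irreducible. By the Perron--Frobenius theorem, $M$ has a real eigenvalue $\omega$ with strictly positive right and left eigenvectors $v$ and $w$. An example is $M=\alpha E+\beta A$, where $\beta>0$ and $A$ is the adjacency matrix of a strongly connected directed graph. Then $\omega=\alpha+\beta\lambda_1$, with $\lambda_1$ the spectral radius of $A$.

\begin{theorem}\label{Tnonrev}
Under these assumptions, $\xi(t)$ is positive recurrent if $\omega<0$, is transient and non-explosive if $\omega=0$, and explodes a.s.\ if $\omega>0$.
\end{theorem}

\begin{proof}
Let $\gen$ be the generator. We use the identity
\begin{equation}\label{perron}
\sum_iw_iU_i(\xi)=\omega\ip{w,\xi}.
\end{equation}

\smallskip\noindent\emph{Case 1: $\omega>0$.} By \eqref{perron}, the total birth rate is at least $e^{cS(\xi)}$, while the total death rate is at most $n$. So outside a finite set $S(\zeta_k)$ increases with probability at least $3/4$. The chain leaves this set a.s., and each time it does so it has probability at least $2/3$ of never returning. Hence $\liminf S(\zeta_k)/k\ge1/2$ a.s., and $\sum_k1/q_{\zeta_k}<\infty$. Applied to a connected component of $G$ with eigenvalue $\lambda_1$, this argument alone proves the conjecture of \cite{JSV}.

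\smallskip\noindent\emph{Case 2: $\omega\le0$, non-explosion and positive recurrence.} We use a weighted form of the maximal component argument in \cite[Theorem 1]{SV}. Put $x_i:=\xi_i/v_i$ and $x^*:=\max_ix_i$, and take $\theta>\max_i|m_{ii}|v_i$. Then
\[
U_i(\xi)\le m_{ii}v_ix_i+(\omega-m_{ii})v_ix^*\le\omega v_ix^*+\theta(x^*-x_i).
\]
Let $f(\xi):=\sum_ie^{\theta x_i}$. Keeping all births, and the death at one index with $x_i=x^*$, we get
\[
\gen f(\xi)\le e^{\theta x^*}\bigl(Ce^{\omega x^*\min_iv_i}-c\bigr),\qquad\xi\ne0.
\]
Thus $\gen f\le Cf$, and $f\to\infty$ at infinity, so the chain is non-explosive. If $\omega<0$, then also $\gen f\le-1$ outside a finite set, so it is positive recurrent. (For these two criteria see \cite{MT}.)

\smallskip\noindent\emph{Case 3: $\omega=0$, transience.} Write $U=U(\xi)$. By \eqref{perron}, the mean increment of $\ip{w,\zeta_k}$ from $\xi$ is at least
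\[
\psi(U):=\frac{\sum_iw_i(e^{U_i}-1-U_i)}{\sum_i(e^{U_i}+1)}\ge0.
\]
The function $\psi$ is continuous and positive for $U\ne0$. On the hyperplane $\ip{w,U}=0$, letting $\norm U\to\infty$ forces $\max_iU_i\to\infty$. So on this hyperplane $\psi$ is bounded below outside any neighbourhood of $0$. Each jump changes $U$ by plus or minus a column of $M$, and no column vanishes. Hence $\psi\ge c$ at one, at least, of any two consecutive states. The martingale strong law gives $\liminf\ip{w,\zeta_k}/k\ge c/2$ a.s., so the chain is transient.
\end{proof}

\end{document}
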